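# Jet-mass in V/H+jet with $k_t$ clustering: Glauber phases at four loops and super-leading clustering logarithms to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The four-loop calculation of ref. [1] gives the effect of $k_t$ clustering on the jet-mass distribution in V/H+jet production without Glauber phases. We include these phases and show that the ratio of the $k_t$ and anti-$k_t$ distributions acquires a term $\pi^2\alpha_s^4L^4$, which we compute analytically. At $R=0.7$ it exceeds the known four-loop clustering coefficient by more than a factor of ten in every channel. From five loops onwards the effect of clustering is no longer single-logarithmic: its highest power is $\alpha_s^nL^{2n-4}$. We resum this tower to all orders for the three partonic channels, at finite $N_c$ and with full jet-radius dependence. The results also hold for the Cambridge/Aachen algorithm.

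## 1 Introduction

The distribution of the normalised jet mass $\rho=m_j^2/p_t^2$ is dominated at small $\rho$ by large logarithms. Besides the Sudakov terms, it contains non-global logarithms (NGLs) [2] and, for the $k_t$ algorithm, clustering logarithms (CLs) [3]. Both depend on the jet algorithm.

For a jet recoiling against a vector or Higgs boson, Khelifa-Kerfa and Benghanem [1] computed both series up to four loops with $k_t$ clustering. They built on the two-loop results of [4] and the anti-$k_t$ results of [5]. The Cambridge/Aachen (C/A) case followed in [6], and related series have reached six loops [7]. Becher and Haag formulated clustering as a renormalisation-group evolution [8], whose two-loop kernel is now known [9].

The amplitudes used in [1, 6] contain no Glauber phases. At hadron colliders these phases spoil the cancellation of radiation collinear to the beams and generate super-leading logarithms (SLLs), as found by Forshaw, Kyrieleis and Seymour [10]. The tower $\alpha_s^nL^{2n-3}$ was resummed in [11, 12]. Later work added further phases [13] and numerical treatments [14–16]. That tower involves a single wide-angle gluon, so it is the same for $k_t$ and anti-$k_t$ jets. Ref. [6] treats SLLs as decoupled from NGLs and CLs up to four loops. To our knowledge, the dependence of the Glauber terms on the clustering sequence has not been computed.

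This paper computes it. We find that the phases mix with clustering already at four loops, at the same logarithmic order as the results of [1], and we give the missing term in eq. (3.12). Beyond four loops, clustering itself produces super-leading logarithms. Their all-orders sum, eqs. (4.1) and (4.5), is our main result.

Section 2 sets out the notation and the evolution from which we start. Section 3 contains the fixed-order calculation and section 4 the resummation. Section 5 compares with earlier results, and section 6 concludes.

## 2 Definitions

### 2.1 Kinematics

We consider the Born channels of [1],
$$(\delta_1):\ q\bar q\to g\,V/H,\qquad(\delta_2):\ qg\to q\,V/H,\qquad(\delta_3):\ gg\to g\,H .$$
The incoming partons are $a$ and $b$, in the order written, and the outgoing one is $j$. We write $N=N_c$ and $\bar\alpha_s=\alpha_s/\pi$. A direction is labelled by $\zeta=(\eta-y)+i(\phi-\varphi)$, with the jet axis at $\zeta=0$ and measure $\int_\zeta=\int\mathrm d\eta\,\mathrm d\phi/2\pi$. Define
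$$h(\zeta)=\tfrac12\coth(\zeta/2)=x(\zeta)+i\,\tilde x(\zeta).\tag{2.1}$$
The antenna function is then $w_{ik}=|h(\zeta-\zeta_i)-h(\zeta-\zeta_k)|^2$, where $h=-\frac12$ for beam $a$ and $h=+\frac12$ for beam $b$.

Two kinds of colour charge must be distinguished:

- $\mathbf a$ and $\mathbf b$ are the generators of the incoming partons.
- $\mathbf A$ and $\mathbf B$ are the *coherent* charges, which also include all gluons emitted along the corresponding beam.

The charge of the hard outgoing parton is $\mathbf j$, and $(F^c)_{de}=-if^{cde}$. We set
$$\boldsymbol\Delta=\tfrac12(\mathbf B-\mathbf A),\qquad\mathbf S=\mathbf A+\mathbf B .$$
The soft currents for the two linear polarisations are
$$\mathbf J_\parallel=\boldsymbol\Delta+\sum_kx(\zeta-\zeta_k)\mathbf T_k,\qquad\mathbf J_\perp=\sum_k\tilde x(\zeta-\zeta_k)\mathbf T_k ,\tag{2.2}$$
where $k$ runs over the wide-angle outgoing partons. By colour conservation, $W=2(\mathbf J_\parallel^2+\mathbf J_\perp^2)$ equals the dipole sum $\sum_{(ik)}\mathcal C_{ik}w_{ik}$ of [1].

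### 2.2 Observable and jet algorithm

Let $L=\ln(R^2/\rho)$ and $\tau=\ln(p_t/k_t)$. A gluon at an angle of order $R$ that ends up in the jet is vetoed if $\tau<L$. Shifts of $L$ by constants affect only lower powers of $L$. We take $R\le\pi/2$ and do not count $\ln R$ as large.

For the anti-$k_t$ algorithm the veto region $V$ is the disc $|\zeta|<R$. For the $k_t$ algorithm with strong ordering, the softest gluon merges with its nearest harder neighbour [1, 8]. A harder gluon at $\zeta_1$, outside the disc, therefore removes from $V$ the cap
$$\mathrm{cap}(\zeta_1)=\{\zeta_2:\ |\zeta_2|<R,\ |\zeta_2-\zeta_1|<|\zeta_2|\}.\tag{2.3}$$
With one harder gluon, the C/A algorithm removes the same cap. Only this configuration is needed below, so all our results hold for C/A as well.

### 2.3 Observable distribution

Our starting point is the one-loop anomalous dimension of [11], eqs. (6)–(7), with the clustering constraint of [8]. We take this evolution as given and do not rederive the underlying factorisation. Acting on a colour operator $O$, it reads
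$$\Gamma(\tau)=\bar\alpha_s\left[\Gamma_w+2\pi i\,\mathcal D+2\tau\,\Gamma_c\right],\tag{2.4}$$
$$\Gamma_wO=\int_\zeta\Big[\Theta(\zeta\notin V)\,2\!\!\sum_{s=\parallel,\perp}\!\!J_s^cO_{cd}J_s^d-\tfrac12\{W,O\}\Big],$$
$$\mathcal DO=[G,O],\quad G=\mathbf a\cdot\mathbf b,\qquad\Gamma_cO=a^cO_{cd}a^d+b^cO_{cd}b^d-(C_a+C_b)O .$$
The three terms describe wide-angle radiation (with the beam-collinear limits subtracted), the Glauber phase, and beam-collinear radiation. The indices on $O_{cd}$ belong to the new gluon. The sign of the phase will not matter.

The jet-mass fraction $f_{\mathcal B,\delta}$ is the Born expectation value of the $\tau$-ordered exponential of $\Gamma$ over $0<\tau<L$. It acts on $O=1$, with softer steps to the right. Radiation collinear to the jet gives a Sudakov factor proportional to the unit matrix, which is common to both algorithms and cancels in their ratio. The coupling is held fixed.

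We need the action of $\Gamma_c$ on $O=P\,m(\mathbf a,\mathbf b)\,Q$, where $P$ and $Q$ contain only coherent and wide-angle charges. Since $(A^e\delta_{cd}+F^e_{cd})\,a^d=a^cA^e$, coherent charges pass through a collinear emission unchanged. Hence
$$\Gamma_cO=-\tfrac12P\,\big([a^c,[a^c,m]]+[b^c,[b^c,m]]\big)\,Q .\tag{2.5}$$
Collinear evolution up to $\tau$ is $e^{z\Gamma_c}$ with $z=\bar\alpha_s\tau^2$. By (2.5), it multiplies a tensor built from $\mathbf a$ (or from $\mathbf b$) in the representation $r$ by $e^{-zC_r/2}$. We write $\langle O\rangle_z$ for the Born expectation value of $e^{z\Gamma_c}O$.

Now consider the difference between the two algorithms. The following counting extends that of [11].

1. Since $\Gamma_c1=\mathcal D1=0$, the softest step is $\Gamma_w$. Its veto region depends on the algorithm only if a harder wide-angle gluon is real. So at least two factors $\Gamma_w$ are needed.
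2. Every step preserves hermiticity, and colour traces built from generators and $if^{cde}$ are real. So the number of factors $\mathcal D$ is even.
3. Without $\mathcal D$, the operators contain no $\mathbf a$ or $\mathbf b$, and $\Gamma_c$ annihilates them by (2.5).

Only $\Gamma_c$ carries two logarithms. For $n\ge4$ the highest power at order $\bar\alpha_s^n$ is therefore $L^{2n-4}$. Its phase-dependent part comes from two $\Gamma_w$, two $\mathcal D$ and $n-4$ factors $\Gamma_c$. We call the sum of these terms $\mathcal T_\delta$.

Dividing by the anti-$k_t$ distribution multiplies the difference by terms $\bar\alpha_s^mL^m$, or by SLLs no larger than $\bar\alpha_s^mL^{2m-3}$ with $m\ge4$. The resulting phase-dependent terms have lower powers of $L$. Thus
$$\frac{f^{k_t}_{\mathcal B,\delta}}{f^{\text{anti-}k_t}_{\mathcal B,\delta}}=\frac{\mathcal S^{k_t}_\delta\,\mathcal C^{k_t}_\delta}{\mathcal S_\delta^{\text{anti-}k_t}}+\mathcal T_\delta+\dots,\qquad\mathcal T_\delta=\sum_{n\ge4}t_{n,\delta}\,\bar\alpha_s^nL^{2n-4}.\tag{2.6}$$
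Here $\mathcal S$ and $\mathcal C$ are the phase-free NGL and CL factors of [1, 5]. The dots stand for terms $\bar\alpha_s^nL^m$ with $n\ge5$ and $m<2n-4$.

## 3 Fixed-order calculations

### 3.1 Two-loops

All orders of $\mathcal T_\delta$ are built from the two-loop difference, kept as a colour operator. Let $\mathbf g$ be the charge of the harder gluon. Write $h_1=h(\zeta_1)$, $h_2=h(\zeta_2)$, $h_{21}=h(\zeta_2-\zeta_1)$, and similarly for $x$. The difference between the two vetoes is
$$U=\int_{\rm cap}W=\int_{\rm cap}\Big[2\boldsymbol\Delta^2+4\boldsymbol\Delta\cdot(x_2\,\mathbf j+x_{21}\,\mathbf g)+2|h_2|^2C_j+2|h_{21}|^2N+4\,\mathrm{Re}(\bar h_2h_{21})\,\mathbf j\cdot\mathbf g\Big].\tag{3.1}$$
The emission of the harder gluon is the map
$$\mathcal EO=2\int_{|\zeta_1|>R}\sum_sJ^c_sO_{cd}J^d_s,\qquad\mathbf J_\parallel=\boldsymbol\Delta+x_1\mathbf j,\quad\mathbf J_\perp=\tilde x_1\mathbf j .$$

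Introduce $Y(\mathbf X,\mathbf X')=if^{cde}X^cX'^dj^e$. From $[\Delta^c,\Delta^d]=\frac i4f^{cde}S^e$ we get
$$Y(\boldsymbol\Delta,\boldsymbol\Delta)=-\tfrac N8\,\mathbf S\cdot\mathbf j ,\tag{3.2}$$
which commutes with $G$.

We put a hat on each $\boldsymbol\Delta$ that comes from $U$, since phases softer than gluon 1 act only on these. Terms of odd degree in $\boldsymbol\Delta$ integrate to zero under reflection of both rapidities about the jet axis. The mixed terms follow from
$$\Delta^c(\hat{\boldsymbol\Delta}\cdot\mathbf j)j^c=(\boldsymbol\Delta\cdot\mathbf j)(\hat{\boldsymbol\Delta}\cdot\mathbf j)-Y(\boldsymbol\Delta,\hat{\boldsymbol\Delta}),\qquad\Delta^c(\hat{\boldsymbol\Delta}\cdot\mathbf g)_{cd}\,j^d=Y(\boldsymbol\Delta,\hat{\boldsymbol\Delta}).$$
We drop terms that have no hat and commute with $G$, namely (3.2) and those without $\boldsymbol\Delta$. This leaves
$$\begin{aligned}\mathcal EU={}&-8I_1\big[Y(\boldsymbol\Delta,\hat{\boldsymbol\Delta})+Y(\hat{\boldsymbol\Delta},\boldsymbol\Delta)\big]+8I_2\{\boldsymbol\Delta\cdot\mathbf j,\hat{\boldsymbol\Delta}\cdot\mathbf j\}\\&+4C_jI_3\,\hat{\boldsymbol\Delta}^2+4(C_jI_4+NI_5)\,\boldsymbol\Delta^2+4I_6\,\Delta^c\hat{\boldsymbol\Delta}^2\Delta^c ,\end{aligned}\tag{3.3}$$
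where
$$(I_1,\dots,I_6)=\int_{|\zeta_1|>R}\int_{\rm cap}\big(x_1(x_2-x_{21}),\ x_1x_2,\ |h_1|^2,\ |h_2|^2,\ |h_{21}|^2,\ 1\big).\tag{3.4}$$

To evaluate these integrals, set $q=\zeta_2/\zeta_1$. The domain becomes $|q|<1$, $\mathrm{Re}\,q>\frac12$, $R<|\zeta_1|<R/|q|$. Expand $h=\sum_{n\ge0}b_n\zeta^{2n-1}$, where $b_n=B_{2n}/(2n)!$ in terms of Bernoulli numbers. This converges because $|\zeta_1|<2R\le\pi$. The integration over $\zeta_1$ is then elementary. Define
$$M_k[f]=\int_{|q|<1,\ \mathrm{Re}\,q>1/2}\frac{\mathrm d^2q}{2\pi}\,\frac{|q|^{-k}-1}{k}\,f(q),$$
$$X(p)=\frac12\sum_{n\ge0}b_n^2R^{4n+2}M_{4n+2}[\mathrm{Re}\,p^{2n-1}]+\frac{R^4}{24}M_4[\mathrm{Re}(p+1/p)] .$$
The exact results are
$$I_1=X(q)+X(1-q),\quad I_2=X(q),\quad I_6=R^4M_4[1],$$
$$I_{3,4,5}=\sum_{n\ge0}b_n^2R^{4n+2}M_{4n+2}\big[|p|^{4n-2}\big]\quad\text{for }p=1,\ q,\ 1-q .\tag{3.5}$$

In polar form the domain is $|\theta|<\pi/3$, $1/(2\cos\theta)<|q|<1$. The only non-elementary integral is $\int_0^{\pi/3}\ln(2\cos\theta)\,\mathrm d\theta=\frac12\mathrm{Cl}_2(\pi/3)$.

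The poles at $q=1$ are easily handled. At fixed $|q|$, the end of the arc satisfies $\arg(1-q)=-\arg q$. Hence, against any function of $|q|$, we may replace $\mathrm{Re}\,\frac1{1-q}\to2$ and $\frac{1-|q|^2}{|1-q|^2}\to3$.

With $\sigma=\sqrt3/\pi$ and $\chi=\mathrm{Cl}_2(\pi/3)/\pi=0.323066$, we find, up to $\mathcal O(R^{10})$,
$$\begin{aligned}I_1&=\Big(\frac1{24}-\frac\sigma8+\frac\chi4\Big)R^2+\frac{2+3\sigma}{384}R^4+\frac{4+9\sigma}{27648}R^6,\\I_2&=\frac{2-3\sigma}{16}R^2+\frac{10-9\sigma}{1152}R^4+\frac{R^6}{5184},\\I_3&=\Big(\frac\chi4+\frac\sigma{16}-\frac1{12}\Big)R^2+\frac{4+9\sigma}{13824}R^6,\\I_4&=\Big(\frac1{12}+\frac\sigma8-\frac\chi4\Big)R^2+\frac{8+27\sigma}{82944}R^6,\\I_5&=\frac{3\chi}4R^2+\frac{81\sigma-32}{82944}R^6,\qquad I_6=\frac{3\sigma}{32}R^4 .\end{aligned}\tag{3.6}$$

### 3.2 Four-loops

Both phases must be harder than the vetoed gluon, but any number $k=0,1,2$ of them may be harder than gluon 1. The three orderings give
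$$\Phi_k(z)=\big\langle\mathcal D^k\,\mathcal E\,\mathcal D^{2-k}U\big\rangle_z .\tag{3.7}$$
Four loops corresponds to $z=0$. The three-parton Born state is an eigenstate of $G$, so $\Phi_1(0)=\Phi_2(0)=0$.

In $\Phi_0(0)$ only the first term of (3.3) survives. Indeed, without collinear gluons $\boldsymbol\Delta^2$ commutes with $G$, and the Born state is an eigenstate of $\boldsymbol\Delta\cdot\mathbf j$. Applying $\mathcal D$ twice to (3.2) gives
$$Y(\boldsymbol\Delta,\mathcal D^2\boldsymbol\Delta)+Y(\mathcal D^2\boldsymbol\Delta,\boldsymbol\Delta)=-2Y(\mathcal D\boldsymbol\Delta,\mathcal D\boldsymbol\Delta).$$
For any $z$, the first term of (3.3) therefore contributes $16I_1\Lambda(z)$ to $\Phi_0$, where
$$\Lambda(z)=\langle Y(\mathcal D\boldsymbol\Delta,\mathcal D\boldsymbol\Delta)\rangle_z,\qquad\mathcal D\Delta^c=-if^{cde}a^db^e .\tag{3.8}$$

Because $Y$ is antisymmetric, one of the pairs $\mathbf{aa}$ and $\mathbf{bb}$ in (3.8) appears as a commutator and the other as an anticommutator:
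$$\Lambda=\tfrac14\,\mathrm{Tr}(F^eF^kF^lF^m)\,\big\langle j^e\big(a^l\{b^k,b^m\}+b^l\{a^k,a^m\}\big)\big\rangle_z .\tag{3.9}$$
We decompose the product of two adjoint representations as follows, with $\lambda_r=N-C_r/2$ and $10$ standing for $10+\overline{10}$.

| $r$ | $1$ | $8_s$ | $27$ | $0$ | $8_a$ | $10$ |
|---|---|---|---|---|---|---|
| $\lambda_r$ | $N$ | $N/2$ | $-1$ | $1$ | $N/2$ | $0$ |
| $d_r$ | $1$ | $N^2-1$ | $\frac{N^2(N+3)(N-1)}4$ | $\frac{N^2(N-3)(N+1)}4$ | $N^2-1$ | $\frac{(N^2-1)(N^2-4)}2$ |

The first four representations are symmetric. In terms of the projectors $P_r$, one has $F^cF^d=\sum_r\lambda_rP_r^{cd}$.

Commuting two matrices in the trace in (3.9) turns it into a two-rung ladder minus $N/2$ times a single rung. As a map from the symmetric pair $(km)$ to $(el)$, it therefore has eigenvalues $\kappa_r=\lambda_r(\lambda_r-N/2)$. In particular $\kappa_{8_s}=0$.

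Let $E=e^{-Nz/2}$. When the anticommutator is on a quark, only the singlet contributes. When it is on a gluon, $r=1,27,0$ contribute. The two cases give
$$\Lambda_q=-\frac{N^2}{16}E,\qquad\Lambda_g=-\frac E2\sum_{r=1,27,0}d_r\,\kappa_r\lambda_r\,\omega_r\,e^{-zC_r/2},\tag{3.10}$$
and $\Lambda$ is the sum over the two incoming partons. Here $\omega_r$ is the eigenvalue of the normalised Born trace $\mathrm{Tr}(T^kT^eT^mT^l)/\mathrm{Tr}(T^cT^c)$, taken in the representation of the other two partons:
$$\omega_r=\frac{\kappa_r}{N(N^2-1)}\ \ \text{for gluons},\qquad(\omega_1,\omega_{27},\omega_0)=\frac{(-1/N,\ 1,\ -1)}{2(N^2-1)}\ \ \text{for quarks}.$$
In both cases the sum gives $\Lambda_g(0)=N^2/4$. Hence
$$\Lambda(0)=N^2\left(-\tfrac18,\ \tfrac3{16},\ \tfrac12\right)\quad\text{for }(\delta_1,\delta_2,\delta_3).\tag{3.11}$$

The two phases supply $(2\pi i)^2$, and the ordered $\tau$ integrals supply $L^4/4!$. The four-loop term is therefore
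$$\mathcal T_\delta^{(4)}=\frac{\bar\alpha_s^4L^4}{4!}\,\mathcal K_{4,\delta}(R),\qquad\boxed{\ \mathcal K_{4,\delta}=\pi^2N_c^2\,I_1(R)\times(8,\ -12,\ -32)\ }\tag{3.12}$$
for $(\delta_1,\delta_2,\delta_3)$, exactly in $N_c$. Numerically,
$$I_1=0.05352R^2+0.00952R^4+0.00032R^6+\mathcal O(R^{10}).$$
By the counting of section 2.3, this is the only four-loop term in the ratio (2.6) that is absent from the phase-free calculation.

## 4 All-orders resummation

### 4.1 Master formula

Let the phases occur at $\tau_1<\tau_2$. The collinear steps fall into three groups.

- After $\tau_2$ the operators contain no $\mathbf a$ or $\mathbf b$, so $\Gamma_c$ gives zero.
- Between $\tau_1$ and $\tau_2$ every term contains exactly one $\mathbf a$ and one $\mathbf b$, by (3.8). Equation (2.5) then gives $\Gamma_c=-N$, wherever gluon 1 is emitted. This is the eigenvalue found in [11] for the leading tower.
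- Before $\tau_1$ the collinear steps commute with $\mathcal E$, again by (2.5), and produce the average $\langle\cdot\rangle_z$ at $z=\bar\alpha_s\tau_1^2$.

Integrating over the scales of the two wide-angle gluons in each ordering gives
$$\boxed{\begin{aligned}\mathcal T_\delta=-4\pi^2\bar\alpha_s^4\int_0^L\!\mathrm d\tau_2\int_0^{\tau_2}\!\mathrm d\tau_1\;&e^{-N\bar\alpha_s(\tau_2^2-\tau_1^2)}\,(L-\tau_2)\\&\times\Big[\tau_1\Phi_0+(\tau_2-\tau_1)\Phi_1+\tfrac12(L-\tau_2)\Phi_2\Big]_{z=\bar\alpha_s\tau_1^2}\end{aligned}}\tag{4.1}$$

It remains to compute the $\Phi_k$. Define the shifts of the coherent Casimirs, $u=\mathbf A^2-C_a$ and $v=\mathbf B^2-C_b$. Both vanish on the state produced by collinear evolution alone. With $\langle\!\langle\psi\rangle\!\rangle=\langle G\,\psi(u,v)\,G\rangle_z$, it follows that
$$\langle\mathcal D^2\psi(u,v)\rangle_z=-2\langle\!\langle\psi(u,v)-\psi(0,0)\rangle\!\rangle .\tag{4.2}$$
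On colour singlets $\mathbf j=-\mathbf S$, so
$$\boldsymbol\Delta^2=\Delta_0^2+\frac{u+v}2,\qquad\boldsymbol\Delta\cdot\mathbf j=Z_0+\frac{u-v}2,\tag{4.3}$$
with $\Delta_0^2=\frac12(C_a+C_b)-\frac14C_j$ and $Z_0=\frac12(C_a-C_b)$. We need the moments
$$m_\pm=\langle\!\langle u\pm v\rangle\!\rangle,\qquad n_\pm=\langle\!\langle(u\pm v)^2\rangle\!\rangle,\qquad m_c=\big\langle[A^c,[A^c,G(u+v)G]]\big\rangle_z .$$

We now treat the terms of (3.3) in turn.

**The $I_1$ term** contributes only to $\Phi_0$, because $\mathcal DY(\boldsymbol\Delta,\boldsymbol\Delta)=0$.

**The $I_2$ term.** With $Z=\boldsymbol\Delta\cdot\mathbf j$, the anticommutator gives $2Z_0\langle\mathcal D^2Z\rangle_z$, $\langle\mathcal D^2Z^2\rangle_z$ and $2\langle\mathcal D^2Z^2\rangle_z$ for $k=0,1,2$.

**The $I_3$, $I_4$ and $I_5$ terms** are proportional to $\langle\mathcal D^2\boldsymbol\Delta^2\rangle_z=-m_+$. The last two carry no hat, so they enter only $\Phi_2$.

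**The $I_6$ term.** For any $O$ commuting with $\mathbf S$,
$$\Delta^cO\Delta^c=\tfrac12\{\boldsymbol\Delta^2,O\}-\tfrac12[A^c,[A^c,O]] .\tag{4.4}$$
The double commutator equals $\frac N2(\boldsymbol\Delta^2-\mathbf S^2/4)$ for $O=\boldsymbol\Delta^2$, and $NO$ for $O=\mathcal D\boldsymbol\Delta^2$. For $O=\mathcal D^2\boldsymbol\Delta^2$ its average is $-m_c$. For $k=0,1,2$ we therefore obtain, respectively,
$$-\Delta_0^2m_++\tfrac12m_c,\qquad\tfrac12\big\langle\mathcal D^2[(\boldsymbol\Delta^2)^2-N\boldsymbol\Delta^2]\big\rangle_z,\qquad\big\langle\mathcal D^2[(\boldsymbol\Delta^2)^2-\tfrac N4\boldsymbol\Delta^2]\big\rangle_z .$$

Collecting these with (4.2) and (4.3),
$$\boxed{\begin{aligned}\Phi_0&=16I_1\Lambda-16I_2Z_0m_--4C_jI_3m_+-I_6\big[4\Delta_0^2m_+-2m_c\big],\\\Phi_1&=-4I_2(4Z_0m_-+n_-)-4C_jI_3m_+-I_6\big[(4\Delta_0^2-2N)m_++n_+\big],\\\Phi_2&=-8I_2(4Z_0m_-+n_-)-4\big[C_j(I_3+I_4)+NI_5\big]m_+-I_6\big[(8\Delta_0^2-N)m_++2n_+\big].\end{aligned}}\tag{4.5}$$

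### 4.2 Colour traces

The moments factorise over the two beams. We have $[\mathbf A^2,a^d]=a^e\,\hat u^{ed}$, with $\hat u^{ed}=N\delta^{ed}+2F^c_{ed}A^c$. By (2.5), the operator $a^cu^ka^d$ then evolves into the Born-level tensor
$$\mu_k=\mu_0\,\hat u^k,\qquad\mu_0^{cd}=\sum_re^{-zC_r/2}\,[T^cT^d]_r ,\tag{4.6}$$
where $[\,\cdot\,]_r$ is the component in the representation $r$, and $\mathbf A$ has become $\mathbf T$. Thus
$$\langle\!\langle u^kv^l\rangle\!\rangle=\langle\mu_{a,k}^{cd}\,\mu_{b,l}^{cd}\rangle_{\rm Born}.$$
The moment $m_c$ is obtained from $m_+$ by weighting the component $r$ with $C_r$.

**Quarks and antiquarks.** We use the basis $\big(\delta^{cd},\ \{T^c,T^d\}-\delta^{cd}/N,\ [T^c,T^d]\big)$. The first element is a singlet and the other two are octets. Here $\hat u=N-2[T^c,T^d]$, and it annihilates $T^cT^d$. Hence $\mu_k=(1-E)\hat u^k/2N$ for $k\ge1$, and
$$\mu_0=\Big(\frac1{2N},\frac E2,\frac E2\Big),\quad\mu_1=(1-E)\Big(\frac12,0,-\frac1N\Big),\quad\mu_2=(1-E)\Big(\frac{N^2+2}{2N},\frac12,-\frac32\Big).\tag{4.7}$$

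**Gluons.** We use the projectors $P_r$ as a basis, following [17]. Then $\mu_0=\sum_r\lambda_re^{-zC_r/2}P_r$.

Colour conservation fixes the part of $\hat u$ that is even under exchange of the gluon's two indices, so $\hat u_{rr'}=\lambda_r\delta_{rr'}-2\,\mathsf O_{rr'}$. The odd part $\mathsf O$ connects symmetric to antisymmetric representations. For symmetric $r$,
$$\mathsf O_{r,8_a}=\frac{\lambda_r^2}N,\qquad\mathsf O_{r,10}=\frac{(N-\lambda_r)(N+2\lambda_r)}{2N},\qquad d_{r'}\mathsf O_{r'r}=d_r\mathsf O_{rr'} .\tag{4.8}$$
The first relation holds because adding a rung to $P_{8_a}$ gives the two-rung ladder. The second holds because $\sum_rP_r$ is a singlet in the crossed channel, where $\hat u=-N$. The third expresses the hermiticity of $\hat u$.

**Born contraction.** The contraction is diagonal in these bases, with weights
$$\delta_1:\ \Big(N^2-1,\ \frac{4-N^2}{2N^2},\ -\frac12\Big),\qquad\delta_2:\ \Big(1,\ \frac{N^2-4}{2N},\ \frac N2\Big),\qquad\delta_3:\ \frac{d_r\lambda_r}{N(N^2-1)} .\tag{4.9}$$
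For $\delta_2$, the three quark structures pair with $P_1$, $P_{8_s}$ and $P_{8_a}$. Equations (3.10) and (4.6)–(4.9) determine (4.5) for any $N$.

For $N=3$ the representation $0$ is absent. Let $E=e^{-3z/2}$ and $K=e^{-4z}$. In the order $(1,8_s,27,8_a,10)$, the gluon vectors are
$$\begin{aligned}\mu_0&=\big(3,\ \tfrac32E,\ -K,\ \tfrac32E,\ 0\big),\\\mu_1&=\big(9(1-E),\ 0,\ K-E,\ \tfrac94(K-1),\ \tfrac95(K-E)\big),\\\mu_2&=\big(\tfrac{27}2(3-2E-K),\ \tfrac{27}{40}(5+8E-13K),\ \tfrac1{10}(15+34E-49K),\ \tfrac98(8E+K-9),\ \tfrac95(E-K)\big).\end{aligned}$$
The contractions are listed in table 1. All entries other than $\Lambda$ vanish at $z=0$, as they must.

**Table 1.** Colour functions for $N_c=3$.

| | $q\bar q\to g$ | $qg\to q$ | $gg\to g$ |
|---|---|---|---|
| $\Lambda$ | $-\frac98E$ | $\frac{27}{64}E(5K-1)$ | $\frac9{32}E(25K-9)$ |
| $\langle\!\langle u\rangle\!\rangle$ | $\frac1{12}(1-E)(8+E)$ | $\frac34(1-E)(2-E)$ | $\frac9{16}(6-9E+EK+2K^2)$ |
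| $\langle\!\langle v\rangle\!\rangle$ | $\langle\!\langle u\rangle\!\rangle$ | $\frac32(1-E)-\frac{27}{16}E(1-K)$ | $\langle\!\langle u\rangle\!\rangle$ |
| $\langle\!\langle u^2\rangle\!\rangle$ | $\frac{11}{36}(1-E)(8+E)$ | $\frac{11}4(1-E)(2-E)$ | $\frac9{80}(135-135E-30K+96E^2-17EK-49K^2)$ |
| $\langle\!\langle v^2\rangle\!\rangle$ | $\langle\!\langle u^2\rangle\!\rangle$ | $\frac9{16}(12-19E-4K+16E^2-5EK)$ | $\langle\!\langle u^2\rangle\!\rangle$ |
| $\langle\!\langle uv\rangle\!\rangle$ | $\frac{35}{18}(1-E)^2$ | $\frac98(1-E)(5-4E-K)$ | $\frac9{32}(45-72E-18K+32E^2+8EK+5K^2)$ |
| $m_c$ | $\frac12E(1-E)$ | $-\frac9{16}E(13-4E-9K)$ | $\frac98(16K^2-7EK-9E)$ |

### 4.3 Five-loops and beyond

Let $\varphi_{k,p}$ be the $p$-th derivative of $e^{Nz}\Phi_k(z)$ at $z=0$. Expanding (4.1) gives the coefficient at every loop order:
$$t_{m+4}=\frac{-4\pi^2}{(2m+3)(2m+4)}\sum_{p=0}^m\frac{(-N)^{m-p}}{p!\,(m-p)!}\left[\frac{\varphi_{0,p}}{2p+2}+\frac{\varphi_{1,p}}{(2p+1)(2p+2)}+\frac{\varphi_{2,p}}{(2p+1)(2m+2)}\right].\tag{4.10}$$
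The case $m=0$ returns (3.12). The case $m=1$ gives $t_5=-\frac{\pi^2}{90}\,[3\Phi_0'-3N\Phi_0+\Phi_1'+\Phi_2']_{z=0}$. For $N_c=3$ this is
$$\begin{aligned}t_{5,\delta_1}&=-\tfrac{\pi^2}{20}\big(54I_1-22I_2-30I_3-6I_4-6I_5-7I_6\big)\simeq0.210R^2-0.028R^4+0.004R^6,\\t_{5,\delta_2}&=\tfrac{\pi^2}{20}\big(171I_1-53I_2-20I_3-4I_4-9I_5+17I_6\big)\simeq2.42R^2+1.12R^4+0.01R^6,\\t_{5,\delta_3}&=\tfrac{3\pi^2}{10}\big(86I_1+52I_2-20I_3-4I_4-4I_5+17I_6\big)\simeq11.35R^2+5.70R^4+0.07R^6 .\end{aligned}\tag{4.11}$$
These coefficients multiply $\bar\alpha_s^5L^6$, and none of them vanishes. The effect of clustering is therefore super-leading in all three channels.

The integrand of (4.1) is a finite sum of polynomials times Gaussians, on a bounded domain. The series (4.10) therefore converges for every $L$.

For $w=\bar\alpha_sL^2\gg1$, the Gaussian forces $\tau_1\simeq\tau_2$. With $s=\tau_2/L$, the constant part of $\Phi_2$ is then multiplied by $L^4\int\mathrm ds\,(1-s)^2/(4Nws)$, cut off at $s\sim w^{-1/2}$. All other terms are $\mathcal O(L^4/w)$ without a logarithm. Hence
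$$\mathcal T_\delta=-\frac{\pi^2}{2N}\,\Phi_2(\infty)\,\bar\alpha_s^3L^2\left[\ln(\bar\alpha_sL^2)+\mathcal O(1)\right].\tag{4.12}$$
The resummed tower thus grows far more slowly than its individual terms. In this regime, towers with more wide-angle gluons or more phases can be equally important once $\bar\alpha_sL\sim1$.

## 5 Comparisons to earlier results

**Angular integrals.** We have $w_{ab}=1$ and $w_{aj},w_{bj}=|h|^2\pm x+\frac14$. The two-loop CL coefficients of [1] are therefore combinations of the integrals (3.6):
$$\begin{aligned}\mathcal F^{(ab)}_{2,\rm dip}&=I_6=0.052R^4,\\\mathcal F^{(aj,ab)}_{2,\rm int}&=I_3+\tfrac14I_6=0.032R^2+0.013R^4+0.0006R^6,\\\mathcal F^{(ab,aj)}_{2,\rm int}&=I_4+\tfrac14I_6=0.071R^2+0.013R^4+0.0003R^6,\\\mathcal F^{(aj)}_{2,\rm dip}-\mathcal F^{(aj,bj)}_{2,\rm int}&=2I_2=0.0433R^2+0.0087R^4+0.0004R^6 .\end{aligned}$$
All four agree with the values quoted there.

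**The leading SLLs.** Keeping a single $\Gamma_w$, with the whole disc as veto region, our method gives the algorithm-independent tower
$$-4\pi^2R^2\bar\alpha_s^3\int_0^L\!\mathrm d\tau_2\int_0^{\tau_2}\!\mathrm d\tau_1\,(L-\tau_2)\,e^{-N\bar\alpha_s(\tau_2^2-\tau_1^2)}\,m_+(\bar\alpha_s\tau_1^2).\tag{5.1}$$
For $q\bar q\to g$, eqs. (4.7) and (4.9) give $m_+=(1-E)(C_F+E/2N)$. Its $r$-th derivative at $z=0$, for $r\ge1$, is $-(-N/2)^r(N^2-2+2^r)/2N$. This reproduces eq. (23) of [11] at all orders, including sign and normalisation, with their angular integral equal to $R^2/2$.

**The collinear limit.** The first term of (5.1) can also be obtained from section 3.2. Replace the cap by minus the disc and send gluon 1 to large rapidity. Since $x$ is harmonic, $I_1$ becomes $-\frac{R^2}2\int x_1^2\to-R^2\tau/4$. The result is $\frac{2\pi^2}{15}\Lambda(0)R^2\bar\alpha_s^4L^5$.

Agreement with (5.1) requires $m_+'(0)=-2\Lambda(0)$. Table 1 gives $m_+'(0)=(\frac94,-\frac{27}8,-9)$, as required by (3.11). The two sides come from separate colour calculations, so this tests all three channels.

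**Size of the new terms.** The coefficient $\mathcal K_{4,\delta}$ is normalised like $\mathcal F_{4,\delta}-\mathcal G_{4,\delta}$ of [1], to which it is added in the ratio (2.6). Table 2 compares it with the CL coefficient.

**Table 2.** Four-loop coefficients for $N_c=3$.

| | $\delta_1$ | $\delta_2$ | $\delta_3$ |
|---|---|---|---|
| $\mathcal K_4(R=0.4)$ | $6.3$ | $-9.4$ | $-25.0$ |
| $\mathcal K_4(R=0.7)$ | $20.3$ | $-30.4$ | $-81.1$ |
| $\mathcal K_4(R=1)$ | $45.0$ | $-67.5$ | $-180.1$ |
| $\mathcal F_4(R=0.7)$, from the fits of [1] | $1.90$ | $-0.17$ | $1.45$ |

We note the following.

1. At $R=0.7$, $|\mathcal K_4|$ exceeds $|\mathcal F_4|$ by more than a factor of ten in every channel. It is between a third and about a half of the small-$R$ NGL coefficients $59$, $57$ and $165$ quoted in [1].
2. The whole tower vanishes as $R^2$ for $R\to0$. Unlike NGLs and CLs it shows no edge effect, and it leaves the small-$R$ limits unchanged.
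3. For $gg\to gH$ at $R=0.7$, the five-loop term is about $-2\bar\alpha_sL^2$ times the four-loop one. The resummed form (4.1) is therefore needed once $\bar\alpha_sL^2$ approaches $\frac12$.

## 6 Conclusion

We have included Glauber phases in the effect of $k_t$ and C/A clustering on the jet mass in V/H+jet production. At four loops they add the term (3.12), which completes the ratio to the anti-$k_t$ distribution at the accuracy of [1]. At every higher order, the highest logarithm in that ratio is $\alpha_s^nL^{2n-4}$. Its coefficient is given by (4.10), and its all-orders sum by (4.1), exactly in $N_c$ and in the jet radius.

The calculation is analytic and rests on the one-loop evolution (2.4) at fixed coupling. It has not been compared with a Monte Carlo program. We have not computed the algorithm-independent $\pi^2\alpha_s^4L^4$ term, which cancels in the ratio but is needed for each distribution separately. That term, the lower towers, and the extension to dijet production are natural next steps.
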